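\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{The spectrum of integrable Dirac magnetic monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the spectral problem for the integrable generalisations of the Dirac monopole with constant magnetic field: the quantum Clebsch system, the elliptic family of Veselov and Ye, and its two-centre limit. The magnetic charge is arbitrary.

Each problem reduces to one second order equation on an elliptic curve. Apart from finitely many explicit negative energies in the last two systems, the eigenvalues are exactly the values for which this equation has a doubly periodic solution or anticommuting monodromy matrices, depending on the charge. The eigenfunctions are obtained from products of its solutions by an explicit differential or integral operator.
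\end{abstract}

\tableofcontents

\section{Introduction}

The Schr\"odinger equation in the field of Dirac's monopole \cite{Dirac} was solved by Tamm \cite{Tamm} in 1931, and Wu and Yang \cite{WY} later interpreted its solutions as sections of a line bundle over the sphere. The solution rests on rotational symmetry. When this symmetry is broken, the magnetic field obstructs the usual separation of variables, even if the system remains integrable.

Veselov and Ye \cite{VY}, building on work of Ferapontov, Sayles and Veselov, described two families of monopoles on $S^2$ with constant magnetic field and a quadratic integral. The first is the monopole in a quadratic potential, that is, the quantum Clebsch system. The second lives on a sphere with a special elliptic metric, and has a two-centre problem \cite{VY2} as a limit. Both papers pose the description of the quantum spectrum as an open problem. Its solution is the subject of the present paper.

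For zero charge the Clebsch system separates and leads to the ellipsoidal wave equation \cite{Arscott}. For non-zero charge the classical problem has been separated in several ways, see Marikhin and Sokolov \cite{MS}, Magri and Skrypnyk \cite{MagriS} and Skrypnyk \cite{S}. The model of \cite{MS} also covers the Schottky--Manakov top. Its quantum version was studied in \cite{KK,AMS}, and is the elliptic Gaudin model with two sites.

The closest earlier work on the quantum side is that of Sklyanin and Takebe \cite{ST} (see also \cite{EFR}). They constructed a separating kernel for the elliptic Gaudin model, with separated equations of the type that appears below. Their construction is formal: the spaces of states are not considered, and the spectral problem is treated for one site only. Our local transformation was suggested by the Gaudin model and follows the same idea, although we derive it independently. The expectation that such spectra are given by monodromy conditions is part of the analytic Langlands programme of Etingof, Frenkel and Kazhdan \cite{EFK}. What is new here is the global result: necessary and sufficient conditions for the spectrum on the sphere, with multiplicities and eigenfunctions.

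More precisely, let $Q(u)$ be the elliptic function that defines the metric, and let $2\pi n$ be the magnetic flux. We show that the spectrum is governed by the equation
$$
\vp''=\bigl(\alpha Q^2+\tfrac n2\,\omega Q'+\ve Q+f\bigr)\vp ,
$$
where $\alpha,\omega,\ve$ are explicit functions of the energy and the coupling constant, and $f$ is a separation constant. For even $n$ the quantisation condition is that this equation has a solution which is doubly periodic up to sign. For odd $n$ it is that the monodromy matrices along the two periods anticommute.

The paper is organised as follows. Section 2 contains the statements. In Section 3 we separate the variables locally, and in Section 4 we prove the spectral theorem. Sections 5 and 6 treat the two families, including some exact energy levels and the two-centre problem.

\section{Integrable monopoles: the spectral theorem}

Let $S(x)=ax^4+bx^3+\dots$ be one of the polynomials
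\begin{align*}
\mathrm{(I)}\quad &S=4(\beta_1-x)(\beta_2-x)(\beta_3-x), &&a=0,\ b=-4,\\
\mathrm{(II)}\quad &S=a(x-\beta_1)(x-\beta_2)(x-\beta_3)(x-\beta_4), &&a<0,\ b=0,\ \beta_2+\beta_3>0,
\end{align*}
with real $\beta_1>\beta_2>\beta_3>\beta_4$. Put $c=\sqrt a$. Let $Q$ be the even elliptic function with $Q'^2=S(Q)$, $Q(0)=\beta_2$. Its periods are $2K_1$ and $2iK_2$, where
$$
K_1=\int_{\beta_2}^{\beta_1}\frac{dx}{\sqrt{S}},\qquad K_2=\int_{\beta_3}^{\beta_2}\frac{dx}{\sqrt{-S}}.
$$
It has no poles on the real and imaginary axes. Set
$$
x_j=Q(u_j),\qquad \lambda=x_1-x_2,\qquad \sigma=x_1+x_2,
$$
and let $\mathbb T^2$ be the torus $u_1\in\mathbb R/4K_1\mathbb Z$, $u_2\in i\mathbb R/4iK_2\mathbb Z$. Its quotient by $\iota:u\mapsto-u$ is a sphere $\mathbb S^2$, on which $g_0=\lambda(du_1^2-du_2^2)$ is a smooth metric. The shifts $\gamma_1:u_1\mapsto u_1+2K_1$ and $\gamma_2:u_2\mapsto u_2+2iK_2$ act on $\mathbb S^2$ as half-turns.

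The two families of \cite{VY} have the following metrics and potentials:
$$
\mathrm{(I)}\quad g=g_0,\ \ h=\mu\sigma;\qquad\qquad \mathrm{(II)}\quad g=\sigma g_0,\ \ h=\mu/\sigma .
$$
In case I the metric is that of the unit sphere. The Hamiltonian is $\hat H=\nabla^*\nabla+h$, acting on a Hermitian line bundle whose magnetic field has constant density and total flux $2\pi n$. By complex conjugation we may assume $n\ge0$. Put $N=n/2$ and $\nu=\pm N$.

The \emph{separated equation} is
\begin{equation}\label{ode}
\vp''=\bigl(\alpha Q^2+\nu\omega Q'+\ve Q+f\bigr)\vp,\qquad \alpha=\omega^2+\tfrac14a(\nu^2-1),
\end{equation}
where $\omega$ and $\ve$ are related to the energy $E$ by
\begin{equation}\label{par}
\mathrm{(I)}\ \ \omega^2=\mu,\ \ \ve=-E-\nu^2;\qquad
\mathrm{(II)}\ \ \omega^2=\tfrac14a(\nu^2+1)-E,\ \ \ve=\mu .
\end{equation}
Let $y(u)$ be a column of two independent solutions near $u=0$. Continuation along the two axes defines matrices $M_1,M_2\in SL_2(\mathbb C)$:
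$$
y(u+2K_1)=M_1y(u),\qquad y(u+2iK_2)=M_2y(u).
$$
We call equation \eqref{ode} \emph{admissible} if
\begin{itemize}
\item for even $n$: it has a solution $\vp\ne0$ with $\vp(u+2K_1)=\pm\vp(u)$ and $\vp(u+2iK_2)=\pm\vp(u)$ along the respective axes, the signs being independent;
\item for odd $n$: $M_1M_2=-M_2M_1$.
\end{itemize}
The sign of $\nu\omega$ is irrelevant here, since it is reversed by $u\mapsto-u$.

In case II we call \emph{exceptional} the finitely many energies
\begin{equation}\label{exc}
E=\tfrac14a(N^2+1-s^2),\qquad s\in N+\mathbb Z,\quad |s|<N .
\end{equation}
They are negative, and there are none for $n\le1$.

\begin{theorem}\label{main}
Let $\mu\neq0$ in case I, and let $E\in\mathbb C$ be non-exceptional in case II. Then $E$ is an eigenvalue of $\hat H$ if and only if equation \eqref{ode}, \eqref{par} is admissible for some $f\in\mathbb C$. All such $f$ are real. The multiplicity of $E$ is their number if $n$ is even, and twice their number if $n$ is odd.
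\end{theorem}

To write down the eigenfunctions, put
$$
z=\frac{u_1+u_2}2,\qquad \zeta=\frac{u_1-u_2}2,\qquad \eth=\frac1\lambda\,\partial_\zeta,\qquad \tau=\int_0^\zeta\lambda\,d\zeta .
$$
On the real surface $\zeta=\bar z$, but we treat $z$ and $\zeta$ as independent complex variables. We shall see that the line bundle can be taken to be the power $\cK^\nu$ of the canonical bundle, with sections $\psi\,dz^\nu$. Define
\begin{equation}\label{Pk}
P(m)=\prod_{j=0}^{N-1}\Bigl(m+\omega+c\bigl(j-\tfrac{N-1}2\bigr)\Bigr),\qquad
k_\nu(\tau)=\frac{e^{-\omega\tau}}{\Gamma(\nu)}\Bigl(\frac2c\sinh\frac{c\tau}2\Bigr)^{\nu-1}.
\end{equation}
The first formula is for integer $N$. For $c=0$ the last bracket is $\tau$.

\begin{theorem}\label{eig}
Under the assumptions of Theorem \ref{main} take $\nu=-N$. The eigenspace of $E$ is spanned by the following sections, taken for all admissible $f$.

For even $n$, with $\vp$ the doubly periodic solution,
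$$
\psi=P(\eth)\bigl(\vp(u_1)\vp(u_2)\bigr).
$$
If this vanishes identically, the product should be replaced by $\vp(u_1)\tilde\vp(u_2)+\tilde\vp(u_1)\vp(u_2)$, where $\tilde\vp$ is a second solution.

For odd $n$, the analytic continuation of the finite part integral
$$
\psi=\int_0^\tau k_\nu(\tau-\tau')\,\Phi_0(z,\tau')\,d\tau',\qquad \Phi_0=\det\bigl(y(u_1),y(u_2)\bigr),
$$
and its images under $\gamma_1$ and $\gamma_2$.
\end{theorem}

\section{Separation of variables}

\subsection{Two pairs of operators}
We denote the action of $\eth$ on functions by a dot, and put
$$
\rho=\lambda_z/\lambda,\qquad \eta=\lambda^2-\sigma^2,\qquad D=\partial_z-\sigma\eth .
$$
Clearly $\sigma_\zeta=\lambda_z$, $\sigma_z=\lambda_\zeta$ and $\lambda_{zz}=\lambda_{\zeta\zeta}$. Since $\deg S\le 4$,
$$
\rho_\zeta=\frac{\frac12\bigl(S'(x_1)+S'(x_2)\bigr)\lambda-S(x_1)+S(x_2)}{\lambda^2}=\lambda\Bigl(a\sigma+\frac b2\Bigr).
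$$
It follows that
\begin{equation}\label{calc}
\dot\sigma=\rho,\qquad \ddot\sigma=a\sigma+\tfrac b2,\qquad [D,\eth]=0,\qquad D\sigma=\lambda_\zeta-\sigma\rho=\tfrac12\dot\eta .
\end{equation}
Applying $\eth$ or $D$ to the second relation, we see that both $w=\sigma$ and $w=\eta$ satisfy
\begin{equation}\label{third}
\dddot w=a\dot w .
\end{equation}
The function $D\tau$ is annihilated by $\eth$, and at $\zeta=0$ it equals $-2Q(z)$. So in the coordinates $(z,\tau)$
\begin{equation}\label{Dtau}
\eth=\partial_\tau,\qquad D=\partial_z-2Q(z)\partial_\tau .
\end{equation}

For a function $w$ introduce the operators
\begin{align*}
L_\nu(w)&=w\eth^2+(1-\nu)\dot w\eth+\tfrac12\nu(\nu-1)\ddot w-\alpha w,\\
\tilde L(w)&=w\eth^2+\dot w\eth-\nu\omega\dot w-\alpha w,
\end{align*}
with $\alpha$ as in \eqref{ode}, and define
\begin{align*}
\cH_\nu&=\eth D+L_\nu(\sigma), &\cF_\nu&=D^2+L_\nu(\eta),\\
\tilde\cH&=\eth D+\tilde L(\sigma), &\tilde\cF&=D^2+\tilde L(\eta).
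\end{align*}
From \eqref{calc} we have
\begin{gather*}
D^2+2\sigma\eth D=\partial_z^2-\sigma^2\eth^2-\lambda_\zeta\eth,\qquad \partial_\zeta^2=\lambda^2\eth^2+\lambda_\zeta\eth,\\
\dot\eta+2\sigma\rho=2\lambda_\zeta,\qquad \ddot\eta+2\sigma\ddot\sigma=2\rho_z .
\end{gather*}
With $\bar\rho=\lambda_\zeta/\lambda$, this gives
\begin{align}
\cH_\nu&=\lambda^{-1}(\partial_z-\nu\rho)\partial_\zeta+\tfrac12\nu(\nu-1)\ddot\sigma-\alpha\sigma,\label{H}\\
\cF_\nu+2\sigma\cH_\nu&=\partial_z^2+\partial_\zeta^2-2\nu\bar\rho\,\partial_\zeta+\nu(\nu-1)\rho_z-\alpha(\lambda^2+\sigma^2).\label{F}
\end{align}
In the same way, with $T_j=\partial_{u_j}^2-\alpha Q(u_j)^2-\nu\omega Q'(u_j)$,
$$
\tilde\cH=\lambda^{-1}(T_1-T_2),\qquad \tilde\cF+2\sigma\tilde\cH=2(T_1+T_2).
$$
Thus $\tilde\cH$ and $\tilde\cF=4\lambda^{-1}(x_1T_2-x_2T_1)$ form a commuting pair of St\"ackel type. The \emph{separated system} $\tilde\cH\Phi=\ve\Phi$, $\tilde\cF\Phi=4f\Phi$ says that $\Phi$ satisfies \eqref{ode} in each of $u_1,u_2$. Its solution space is $V\otimes V$, where $V$ is the solution space of \eqref{ode}. We compare it with the \emph{magnetic system}
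\begin{equation}\tag{$J_\nu$}
\cH_\nu\psi=\ve\psi,\qquad \cF_\nu\psi=4f\psi .
\end{equation}

\subsection{The intertwining operator}
Write $\tau^{[r]}=\tau^r/\Gamma(r+1)$. To a formal series $\sum_{j\ge0} c_jm^{-r-j-1}$, which we call a symbol, assign the series $\sum c_j\tau^{[r+j]}$. Multiplication by $m$ corresponds to $\eth$ and $-d/dm$ corresponds to $\tau$. Hence the shift $m\mapsto m-c$ corresponds to multiplication by $e^{c\tau}$.

Expand $k_\nu=\sum r_j\tau^{[\nu+j-1]}$. The $r_j$ are polynomials in $a,\omega,\nu$. Let $I_\nu$ be the operator that multiplies symbols by $R_\nu(m)=\sum r_jm^{-\nu-j}$. It is the convolution with $k_\nu$, a transform of Euler type:
\begin{equation}\label{int}
I_\nu(\tau^rF)=\tau^{r+\nu}\int_0^1\theta^r(1-\theta)^{\nu-1}\kappa\bigl((1-\theta)\tau\bigr)F(\theta\tau)\,d\theta,
\end{equation}
where $\kappa=\tau^{1-\nu}k_\nu$ and the integral is continued analytically in $r$ and $\nu$. The integral is holomorphic in $\tau$ on every convex neighbourhood of $0$ on which $F$ and $\kappa$ are holomorphic.

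For $c>0$, Euler's beta integral shows that $R_\nu$ is the expansion at $m\to+\infty$ of
$$
c^{-\nu}\,\Gamma\Bigl(\frac{m+\omega}c+\frac{1-\nu}2\Bigr)\Big/\Gamma\Bigl(\frac{m+\omega}c+\frac{1+\nu}2\Bigr).
$$
All coefficients are polynomial in the parameters. Therefore, for all their values, $R_{-\nu}=1/R_\nu$, $R_{-N}=P$ for integer $N\geq0$, and
\begin{equation}\label{shift}
\frac{R_\nu(m\pm c)}{R_\nu(m)}=\frac{m+\omega\pm\frac12(1-\nu)c}{m+\omega\pm\frac12(1+\nu)c}.
\end{equation}

\begin{lemma}\label{inter}
We have $\cH_\nu I_\nu=I_\nu\tilde\cH$ and $\cF_\nu I_\nu=I_\nu\tilde\cF$. In particular, for integer $N$ the differential operator $P(\eth)$ maps solutions of the separated system with $\nu=-N$ to solutions of $(J_{-N})$. It also maps solutions of $(J_N)$ to solutions of the separated system with $\nu=N$.
\end{lemma}

\begin{proof}
By \eqref{Dtau}, $I_\nu$ commutes with $\eth$ and $D$. So it is enough to show that $L_\nu(w)I_\nu=I_\nu\tilde L(w)$ for every solution $w$ of \eqref{third}. The Taylor coefficients of the solution with given Cauchy data are polynomial in $a$, so we may assume $a\ne0$. Then $w$ is a combination of $1$ and $e^{\pm c\tau}$ with coefficients depending on $z$.

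For $w=1$ both operators equal $\eth^2-\alpha$. Next, $L_\nu(e^{c\tau})=e^{c\tau}\ell(\eth)$ and $\tilde L(e^{c\tau})=e^{c\tau}\tilde\ell(\eth)$, where
\begin{align*}
\ell(m)&=\bigl(m-\omega+\tfrac12(1-\nu)c\bigr)\bigl(m+\omega+\tfrac12(1-\nu)c\bigr),\\
\tilde\ell(m)&=\bigl(m-\omega+\tfrac12(1-\nu)c\bigr)\bigl(m+\omega+\tfrac12(1+\nu)c\bigr).
\end{align*}
The required identity is $\ell(m)R_\nu(m)=R_\nu(m+c)\tilde\ell(m)$, which is \eqref{shift}. For $e^{-c\tau}$ replace $c$ by $-c$. The last two claims follow from $R_{-N}=P=1/R_N$.
\end{proof}

\subsection{The operators on the sphere}
The fixed points of $\iota$ give four points $O_0,\dots,O_3\in\mathbb S^2$, with
$$
z_0=0,\qquad z_1=K_1,\qquad z_2=iK_2,\qquad z_3=K_1+iK_2 .
$$
Near $O_i$ use the coordinates $p=(z-z_i)^2$, $q=(\zeta-\bar z_i)^2$, and write $\psi=(z-z_i)^\nu\chi$. Up to a constant, $\chi$ is the coefficient of the section $\psi\,dz^\nu$ in the frame $dp^\nu$.

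\begin{lemma}\label{glob}
Let $2\nu\in\mathbb Z$.

{\rm(i)} Conjugation by $\lambda^{-\nu}$, followed by the exchange $z\leftrightarrow\zeta$, takes $\cH_\nu,\cF_\nu$ to $\cH_{-\nu},\cF_{-\nu}$.

{\rm(ii)} $\cH_\nu$ and $\cF_\nu$ are commuting analytic operators on sections of $\cK^\nu$ over $\mathbb S^2$, and they commute with $\gamma_1,\gamma_2$. Near $O_i$ the system $(J_\nu)$ has the form
\begin{equation}\label{loc}
\chi_{pq}=A_1\chi_q+A_2\chi,\qquad p\chi_{pp}+(\tfrac12+\nu)\chi_p=A_3\chi_{qq}+A_4\chi_q+A_5\chi
\end{equation}
with coefficients holomorphic in $p,q$.

{\rm(iii)} For real $\alpha$ both operators are symmetric with respect to $g_0$.
\end{lemma}

\begin{proof}
(i) In \eqref{H}, \eqref{F} replace $\partial_z,\partial_\zeta$ by $\partial_z+\nu\rho$, $\partial_\zeta+\nu\bar\rho$. Then use $\bar\rho_z=\lambda\ddot\sigma$ and $\rho_z+\rho^2=\bar\rho_\zeta+\bar\rho^2$.

(ii) For $\nu=-1,-2,\dots$ and any $\alpha$, Lemma \ref{inter} gives $[\cH_\nu,\cF_\nu]P(\eth)=0$, so the commutator vanishes. It is polynomial in $\nu$, so it vanishes for all $\nu$. Formulas \eqref{H}, \eqref{F} are invariant under $\iota,\gamma_1,\gamma_2$, so it remains to look at $O_0$.

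There $\sigma$ and $\lambda/z\zeta$ are holomorphic in $(p,q)$, and the latter is non-zero. Hence $(\rho-1/z)/z$, $(\bar\rho-1/\zeta)/\zeta$ and $\rho_z+1/z^2$ are holomorphic in $(p,q)$. Moreover
$$
z^{-\nu}\circ\Bigl(\partial_z^2-\frac{\nu(\nu-1)}{z^2}\Bigr)\circ z^\nu=4p\,\partial_p^2+(2+4\nu)\partial_p .
$$
Substitution into \eqref{H}, \eqref{F} gives operators with holomorphic coefficients, and the form \eqref{loc}.

(iii) Transposition with respect to $\lambda\,dz\wedge d\zeta=dz\wedge d\tau$ changes the signs of $\eth$ and $D$, and takes $L_\nu(w)$ to $L_{-\nu}(w)$. So the transposes of $\cH_\nu,\cF_\nu$ are $\cH_{-\nu},\cF_{-\nu}$. The Hermitian product is a constant multiple of $\int\lambda^{-\nu}\bar\psi_1\psi_2\,\lambda\,dz\wedge d\zeta$. By (i), the map $\psi\mapsto\lambda^{-\nu}\bar\psi$ intertwines $\cH_\nu,\cF_\nu$ with these transposes.
\end{proof}

The Levi-Civita connection of $g_0$ on $\cK^\nu$ is $\nabla_z=\partial_z-\nu\rho$, $\nabla_\zeta=\partial_\zeta$. Its Laplacian is $\Delta_\nu=(\nabla_z\nabla_\zeta+\nabla_\zeta\nabla_z)/2\lambda$, so by \eqref{H}
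$$
\cH_\nu=\Delta_\nu+\tfrac12\nu^2\bigl(a\sigma+\tfrac b2\bigr)-\alpha\sigma .
$$
The Gaussian curvature of $g_0$ is $-\ddot\sigma/2$, which is $1$ in case I and $-a\sigma/2$ in case II. In both cases the magnetic field of this connection therefore has constant density with respect to $g$, and its flux is $\pm2\pi n$. On a sphere the magnetic field determines the connection up to gauge. Hence we may take
$$
\mathrm{(I)}\quad \hat H=-\Delta_\nu+\mu\sigma,\qquad\qquad \mathrm{(II)}\quad \hat H=\sigma^{-1}(-\Delta_\nu+\mu).
$$
With the parameters \eqref{par}, in both cases
\begin{equation}\label{equiv}
\hat H\psi=E\psi\quad\Longleftrightarrow\quad \cH_\nu\psi=\ve\psi .
\end{equation}
In case II the energy and the coupling constant have exchanged their roles, as in the metamorphosis of \cite{HGDR}.

\section{Proof of the spectral theorem}

Let $W_\nu$ be the space of smooth solutions of $(J_\nu)$ on $\mathbb S^2$. They are analytic, because $\cH_\nu$ is elliptic. By Lemma \ref{glob}(i), $W_N\cong W_{-N}$. Throughout this section we assume that
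\begin{equation}\label{NE}
\begin{cases}
\omega\neq0&\text{if }a=0,\\
s:=2\omega/c\notin\{r\in N+\mathbb Z:\ |r|<N\}&\text{if }a\ne0 .
\end{cases}
\end{equation}
By \eqref{par} this is precisely the hypothesis of Theorem \ref{main}.

\begin{proposition}\label{joint}
The space $W_\nu$ is non-zero if and only if \eqref{ode} is admissible. In that case its dimension is $1$ for even $n$ and $2$ for odd $n$, and $W_{-N}$ is spanned by the sections in Theorem \ref{eig}.
\end{proposition}

Theorems \ref{main} and \ref{eig} follow. Indeed, if \eqref{ode} is admissible, then $E$ is an eigenvalue of $\hat H$ by \eqref{equiv}. So $E$ is real, and then $f$ is real by Lemma \ref{glob}(iii). Conversely, the eigenspace of $E$ is finite-dimensional, and the symmetric operator $\cF_\nu$ splits it into the direct sum of the spaces $W_\nu$ for various $f$.

\subsection{Two lemmas about the poles}
If $a\ne0$, then $Q$ has two simple poles in a period cell, with residues $\pm1/c$. They are at worst regular singular points of \eqref{ode}, and at each of them the two exponents add up to $1$. If $a=0$, there is one double pole.

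\begin{lemma}\label{nontriv}
The matrices $M_1$ and $M_2$ cannot both be scalar.
\end{lemma}

\begin{proof}
Suppose they are. Then the monodromy along the boundary of the period cell is trivial. We shall find non-zero solutions $\vp_\pm$ whose product is single-valued and vanishes at the poles of $Q$. This is impossible, since the product would be a holomorphic elliptic function with a zero.

Let $a\ne0$. The local monodromies at the two poles are $M$ and $M^{-1}$ for some $M$. If $M$ has distinct eigenvalues, take its two eigenvectors. Their product has order $1$ at each pole. Otherwise the exponents at each pole differ by an integer. Let $\vp_+$ have the larger exponent at the first pole, and $\vp_-$ the larger exponent at the second. If $M=\pm1$, the product is single-valued and has order at least $1$ at both poles. If $M$ is not scalar, then both $\vp_\pm$ are proportional to its only eigenvector, and the same conclusion holds.

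Let $a=0$, and let $v$ be the local coordinate at the pole. All solutions are single-valued near $v=0$. Since $\omega\ne0$, this is an irregular singular point of rank one. There are solutions $\vp_\pm\sim e^{\pm C/v}v^{r_\pm}$ with $r_++r_-=2$, and each asymptotic formula is valid in a sector of opening greater than $2\pi$ \cite[Ch.~7, \S2]{Olver}. Hence $\vp_+\vp_-=O(v^2)$.
\end{proof}

\begin{lemma}\label{nonzero}
Let $\nu=-N$. If $n$ is even, then $P(\eth)\Phi\neq0$ for every tensor $\Phi\in V\otimes V$ of rank two. If $n$ is odd, then $I_{-N}\Phi_0\ne0$.
\end{lemma}

\begin{proof}
We may assume $N>0$. In the odd case put $\Phi=\Phi_0$. This tensor also has rank two. It is odd in $\zeta$, so it is $\tau^{1/2}$ times a holomorphic function of $\tau$. If the claim fails, then $\Phi$ is a finite sum
\begin{equation}\label{elem}
\Phi=\sum_jc_j(z)\,\eth^jk_N(\tau).
\end{equation}
For even $n$ this holds because the derivatives of $k_N$ span the kernel of $P(\eth)$. For odd $n$, the equality $I_{-N}\Phi=0$ means that $R_{-N}$ times the symbol of $\Phi$ is a polynomial in $m$. So this symbol is a polynomial times $R_N$, which is the symbol of $k_N$.

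Keep $z$ in a small generic disc and continue \eqref{elem} in $\zeta$ until $u_1$ approaches a pole of $Q$, with local coordinate $v$. Note that $\tau=G(u_1)+G(u_2)-2G(z)$, where $G'=Q$. Since $\Phi$ has rank two, the functions $\Phi(\cdot,u_2)$ span $V$.

If $a\neq0$, then $e^{c\tau}$ is $v^{\mp1}$ times a unit at the two poles. By \eqref{Pk} and \eqref{elem}, every solution of \eqref{ode} is then $v^{(\pm s-N+1)/2}$ times a holomorphic function. The Wronskian is a non-zero constant, so both numbers $\pm s-N+1$ are non-positive integers. This contradicts \eqref{NE}.

If $a=0$, then $G$ has a simple pole, and every solution is $e^{-\omega G}v^{r}$ times a holomorphic function, for some fixed $r$. The Wronskian then has an essential singularity, which is again impossible.
\end{proof}

\subsection{Even charge}
Now $N$ is an integer, and sections of $\cK^\nu$ are functions on $\mathbb T^2$ with $\psi\circ\iota=(-1)^N\psi$. Let $V_0\subset V$ consist of the solutions that are periodic with periods $4K_1$ and $4iK_2$ along the axes. If $V_0\ne0$, then each $M_j$ is unipotent up to sign, and so acts on $V_0$ by a sign. Thus admissibility means $V_0\ne0$, and $\dim V_0\le1$ by Lemma \ref{nontriv}.

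\emph{Necessity.} Take $\nu=N$ and $\psi\in W_N$. By Lemma \ref{inter}, $\Phi=P(\eth)\psi$ is an element of $V\otimes V$, and it is single-valued on $\mathbb T^2$. Near $O_0$ it is even in $\zeta$, so it is a symmetric tensor. Periodicity in $u_1$ and in $u_2$ now gives $\Phi\in V_0\otimes V_0$.

If $P(\eth)\psi=0$, then applying $\iota$ gives $P(-\eth)\psi=0$. By \eqref{NE} the polynomials $P(m)$ and $P(-m)$ are coprime, so $\psi=0$. Thus $W_N$ embeds in $V_0\otimes V_0$.

\emph{Sufficiency.} Take $\nu=-N$ and $0\neq\vp\in V_0$. Define $\psi=P(\eth)\Phi$ as in Theorem \ref{eig}. It is non-zero by Lemma \ref{nonzero}, and it solves $(J_{-N})$. Under $\gamma_1$ and $\gamma_2$ the tensor $\Phi$ is reproduced up to sign, modulo the kernel of $P(\eth)$. So $\psi\circ\gamma_j=\pm\psi$. Hence $\psi$ is single-valued on $\mathbb T^2$, and it suffices to examine it near $O_0$.

There $\Phi$ is holomorphic in $(z,q)$, and $z\eth$ is a unit times $\partial_q$. So $\chi=z^N\psi$ is holomorphic in $(z,q)$. We have to show that it is even in $z$.

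Its odd part corresponds to the solution $\psi_-=\frac12\bigl(\psi-(-1)^N\psi\circ\iota\bigr)$. By Lemma \ref{glob}(i), $\lambda^N\psi_-$ solves $(J_N)$ with $z$ and $\zeta$ exchanged. Therefore
$$
\Phi'=P(\lambda^{-1}\partial_z)\,(\lambda^N\psi_-)
$$
solves the separated system with $\nu=N$ in the variables $(u_1,-u_2)$. It is single-valued on $\mathbb T^2$ and odd in $z$, so it is an antisymmetric tensor.

If $\psi_-\ne0$, then $\Phi'\neq0$, because $\partial_p^N$ does not annihilate the leading half-integer power of $p$. A non-zero antisymmetric tensor has rank two, so its periodicity forces $M_1^2=M_2^2=1$. Then $M_1,M_2$ are scalar, contrary to Lemma \ref{nontriv}. Hence $\psi_-=0$ and $\psi\in W_{-N}$. This proves Proposition \ref{joint} for even $n$.

\subsection{Odd charge}
Now $\nu\in\frac12+\mathbb Z$. Off the lines $\lambda=0$, the system $(J_\nu)$ expresses all derivatives of $\psi$ through $\psi,\psi_z,\psi_\zeta,\psi_{\zeta\zeta}$. So a solution is determined by these four values at a point. It continues along every path that avoids these lines and the poles of $x_1,x_2$.

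The sphere is glued from two copies of the rectangle $\Pi$ with vertices $z_0,\dots,z_3$. Consider solutions in the interior of $\Pi$. Each side $[z_i,z_j]$ of $\Pi$ is the diagonal of the square
$$
\Sigma_{ij}=\{(z,\zeta):\ z\in[z_i,z_j],\ \zeta\in[\bar z_i,\bar z_j]\}\subset\mathbb C^2 .
$$
On $\Sigma_{ij}$ the points $u_1,u_2$ lie on translates of the axes by periods, so there are no poles, and $\lambda$ vanishes only on the boundary. Thus every solution extends to the interior of $\Sigma_{ij}$. The proof of \eqref{loc} applies at all four vertices of this square.

Call a solution \emph{$p$-regular} at $O_i$ if $\chi$ extends holomorphically across the line $p=0$ near $O_i$. Define \emph{$q$-regularity} in the same way. Each property propagates along the corresponding line, by the identity theorem applied to the monodromy and the Laurent coefficients. By Hartogs' theorem a solution with both properties is holomorphic at $O_i$, and we call it \emph{regular} there. The space $W_\nu$ consists of the solutions regular at all four points.

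By \eqref{loc}, the vector $Y=(\chi,\chi_q,\chi_{qq},p\chi_p)$ satisfies a Fuchsian equation
$$
p\,\partial_pY=(C+O(p))\,Y,
$$
where the constant matrix $C$ has eigenvalues $0,0,0,\frac12-\nu$. The leading exponent in $p$ of a solution is one of these integers. This has three consequences.
\begin{enumerate}
\item[(a)] If $\chi$ is holomorphic in $z-z_i$, then it is holomorphic in $p$. Indeed, its odd part would have a non-integer exponent.
\item[(b)] If $\nu<0$, then a solution that is single-valued around $p=0$ is $p$-regular.
\item[(c)] If $\nu>0$, then the $p$-regular solutions form a space of dimension at most $3$. Indeed, they are determined by the value of $Y$ at $p=0$ and one generic $q$, and the last component of this value is zero.
\end{enumerate}

By Lemma \ref{inter}, $\delta=I_\nu\Phi_0$ is a solution of $(J_\nu)$ near the side $\zeta=0$ of $\Sigma_{01}$. We continue it to $\Pi$.

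\begin{lemma}\label{delta}
The solution $\delta$ is regular at $O_0$, and $p$-regular at $O_1$ and $O_2$. If $M_1M_2=-M_2M_1$, then it is $q$-regular at all four points. Conversely, if $\nu>0$ and $\delta\in W_\nu$, then $M_1M_2=-M_2M_1$.
\end{lemma}

\begin{proof}
The series $\delta$ consists of terms $\tau^{[r]}$ with integer $r$, and these vanish for $r<0$. So $\delta$ is holomorphic across $\zeta=0$ as a function of $\zeta^2$.

For $z$ near $z_i$, $i=0,1,2$, write $\tau=(z-z_i)t$. Near $\zeta=0$ the function $t$ is $\zeta^2$ times a unit, and $\Phi_0=t^{1/2}F(z,t)$ with $F$ holomorphic. Formula \eqref{int} shows that $(z-z_i)^{-\nu}\delta$ is holomorphic in $(z,t)$. By (a) it is holomorphic in $p$. This proves the first claim.

Now keep $z$ near $K_1$ and move $\zeta$ along the broken line from $0$ through $K_1$ to $K_1-iK_2$. For $z=K_1$ this path consists of a side of $\Sigma_{01}$ and a side of $\Sigma_{13}$, and it passes through $O_1$ and ends at $O_3$. The function $t$ is even in $\zeta$ about each of the three vertices of the path, and
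$$
t(K_1,\zeta)=2\bigl(Q(K_1+\zeta)-\beta_1\bigr).
$$
The right-hand side decreases monotonically along the path, from $0$ to $2(\beta_3-\beta_1)$. So for $z$ close to $K_1$ we can use $t$ as the second coordinate, in a fixed convex neighbourhood $\Omega$ of this segment. At the vertices it is equivalent to $q$. Since $\tau$ is small on $\Omega$, the kernel $\kappa$ is holomorphic there.

The function $F$ extends holomorphically to $\Omega$ if and only if $\Phi_0$ is even in $\zeta$ about the second and the third vertex. Near these vertices $\Phi_0$ equals, respectively,
$$
\det\bigl(M_1y(u_1-2K_1),\,y(u_2)\bigr),\qquad
\det\bigl(M_1y(u_1-2K_1),\,M_2y(u_2-2iK_2)\bigr).
$$
In each case the reflection in $\zeta$ exchanges the two arguments of $y$. The bilinear form $\det(My,y')$ is symmetric if and only if $\tr M=0$. So $F$ is holomorphic on $\Omega$ exactly when
$$
\tr M_1=\tr(M_2^{-1}M_1)=0 .
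$$

In that case \eqref{int} shows that $\delta$ is holomorphic on $\Omega$. So it is regular at $O_1$ and $q$-regular at $O_3$. Conversely, let $\nu>0$ and let $\delta$ be regular at $O_1$ and $O_3$. After shrinking $\Omega$, we find that $\delta$ is $t^{\nu+1/2}$ times a function holomorphic on $\Omega$. Applying \eqref{int} to $\Phi_0=I_{-\nu}\delta$, we see that $F$ is holomorphic on $\Omega$.

The same argument, with $z$ near $iK_2$ and $\zeta$ running from $0$ to $-iK_2$, relates $q$-regularity at $O_2$ to the condition $\tr M_2=0$. Finally, in $SL_2(\mathbb C)$ the vanishing of these three traces is equivalent to $M_1M_2=-M_2M_1$.
\end{proof}

\emph{Sufficiency.} Take $\nu=-N$ and assume $M_1M_2=-M_2M_1$. By Lemmas \ref{nonzero} and \ref{delta}, $\delta$ is non-zero, regular at $O_0,O_1,O_2$ and $q$-regular at $O_3$. The fundamental group of the sphere with four punctures is generated by loops around three of them. So $\delta$ is also single-valued along a small real loop around $O_3$. This loop is the product of a loop around $p=0$ and a loop around $q=0$, and the latter acts trivially on $\delta$. By (b), $\delta$ is regular at $O_3$. Thus $0\ne\delta\in W_{-N}$.

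\emph{Necessity.} Take $\nu=N$ and assume $W_N\neq0$. The half-turns $\gamma_1,\gamma_2$ are distinct commuting M\"obius involutions, so their lifts to $SL_2(\mathbb C)$ anticommute. The element $-1\in SL_2(\mathbb C)$ acts on $\cK^\nu$ as $(-1)^n=-1$. Hence the lifts anticommute on $W_N$, and $\dim W_N$ is even.

Let $U_i$ be the space of solutions regular at $O_i$. The $U_i$ have the same dimension, because the half-turns permute the $O_i$ transitively. By (c) this dimension is at most $3$. So $\dim W_N=2$.

Suppose that $\delta\notin W_N$. Since $\delta\in U_0$, we get $\dim U_i=3$ for all $i$. By (c), every $p$-regular solution is then regular, so $\delta\in U_1\cap U_2$. Therefore
$$
U_0=U_1=U_2=W_N\oplus\mathbb C\delta .
$$
The half-turn $\gamma_1$ takes the side $O_0O_2$ to the side $O_1O_3$, so $U_0=U_2$ implies $U_1=U_3$. Then $\delta$ is regular at all four points, a contradiction. Thus $\delta\in W_N$, and $M_1M_2=-M_2M_1$ by Lemma \ref{delta}.

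Two anticommuting invertible operators have no common eigenvector. So the two-dimensional space $W_{-N}$ is spanned by $\delta$ and its images under $\gamma_1,\gamma_2$. This completes the proof of Proposition \ref{joint}, and of Theorems \ref{main} and \ref{eig}.

\section{Case I: the quantum Clebsch system}

Normalise the roots by $\beta_1+\beta_2+\beta_3=0$. In Cartesian coordinates $X_i$ on the unit sphere the potential is $h=-\mu\sum\beta_iX_i^2$. Moreover $Q(u)=-\wp(u-K_1-iK_2)$, where $\wp$ is the Weierstrass function with roots $-\beta_i$. The separated equation becomes
$$
\vp''=\Bigl(\mu\wp^2\pm\frac n2\sqrt\mu\,\wp'+\Bigl(E+\frac{n^2}4\Bigr)\wp+f\Bigr)\vp .
$$
So the monopole adds a single term, proportional to $\wp'$, to the ellipsoidal wave equation. The intertwining operator for even $n$ is $(\eth+\sqrt\mu)^{n/2}$.

For $\mu=0$ this is the Lam\'e equation with $l(l+1)=E+N^2$. Its doubly periodic solutions for integer $l$ are the Lam\'e polynomials. For half-integer $l$, anticommuting monodromy is given by the Brioschi--Halphen solutions \cite{Arscott}. The free monopole has only the levels with $l\ge N$, so the assumption $\mu\ne0$ in Theorem \ref{main} cannot be dropped.

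For special couplings the quantisation condition can be solved in closed form. Let $m_1$ and $m_2$ be the mean values of $Q$ along the real and the imaginary axis.

\begin{theorem}
Let $n=2$ and $\mu=k^2K_1^2$, where $k$ is a positive integer. Then $E=2\mu m_1-1$ is an eigenvalue of $\hat H$.
\end{theorem}

\begin{proof}
The function $\vp=\exp\bigl(\omega\int_0^u(m_1-Q)\,du\bigr)$ solves \eqref{ode} with $\nu=-1$, $\ve=-2\mu m_1$ and $f=\mu m_1^2$. It is periodic along the real axis. Its multiplier along the imaginary axis is $\exp\bigl(2i\omega K_2(m_1-m_2)\bigr)$. The area of the sphere is $8K_1K_2(m_1-m_2)=4\pi$, so this multiplier equals $e^{i\pi\omega/K_1}=(-1)^k$. Now apply Theorem \ref{main}.
\end{proof}

For example, if $h=\mu(X_3^2-X_1^2)$, then $K_1=K_2=1.3110\ldots$ and $m_2=-m_1$, so $E=\frac\pi2k^2-1$. For $k=1$ this is $0.5708\ldots$. As a check, second order perturbation theory at the lowest Landau level gives $0.571$.

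\section{Case II: the elliptic family and the two-centre problem}

Here the separated equation is
\begin{equation}\label{odeII}
\vp''=\Bigl(\bigl(\tfrac12a\nu^2-E\bigr)Q^2+\nu\omega Q'+\mu Q+f\Bigr)\vp,\qquad \omega^2=\tfrac14a(\nu^2+1)-E .
\end{equation}
It is Fuchsian. The exponent differences at its two singular points are $s\pm\nu$, where $s^2=\nu^2+1-4E/a$.

The exceptional energies \eqref{exc} are negative, so for $\mu\ge0$ Theorem \ref{main} gives the whole spectrum. By \eqref{equiv}, an exceptional energy is an eigenvalue only if $\mu$ is an eigenvalue of the corresponding elliptic operator $\cH_\nu$. So the same is true for all negative $\mu$ outside a discrete set.

Now consider the limit $\beta_3=-\beta_2$, $\beta_4=-\beta_1$. Then $\sigma g_0$ is a round metric of curvature $-a$, with elliptic coordinates $x_1^2,x_2^2$, and $h=\mu/\sigma$ has two Coulomb singularities. This is the two-centre problem of \cite{VY2}. We define its Hamiltonian on the round sphere by the quadratic form on the Sobolev space $H^1$.

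\begin{theorem}
Consider the two-centre problem with flux $2\pi n$. Put $\nu=N=n$ in \eqref{odeII} and \eqref{exc}. A non-exceptional $E$ is an eigenvalue if and only if, for some $f$, equation \eqref{odeII} has a non-zero solution with
$$
\vp(u+2K_1)=\pm\vp(u),\qquad \vp(u+2iK_2)=(-1)^n\vp(u).
$$
The multiplicity of $E$ is the number of such $f$.
\end{theorem}

\begin{proof}
The Cartesian coordinates on the round sphere are constant multiples of
$$
x_1x_2,\qquad \sqrt{(x_1^2-\beta_2^2)(\beta_2^2-x_2^2)},\qquad \sqrt{(\beta_1^2-x_1^2)(\beta_1^2-x_2^2)} .
$$
They identify it with $\mathbb S^2/\gamma_2$. The two branch points are the zeros of $\sigma$.

The pull-back of the line bundle has flux $4\pi n$ and constant density, so we may identify it with $\cK^n$. The deck involution acts trivially on the fibres over the branch points, whereas $\gamma_2$ acts there on $\cK^n$ as $(-1)^n$. So the sections that descend are those with $\psi\circ\gamma_2=(-1)^n\psi$.

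Up to a common factor, the quadratic form and the squared norm become $\int(|\nabla\psi|^2+\mu|\psi|^2)\,dA_0$ and $\int\sigma|\psi|^2dA_0$, both taken with respect to $g_0$. Hence the eigenfunctions are the weak, and therefore smooth, solutions of $\cH_n\psi=\mu\psi$ with this parity.

Lemma \ref{glob} and Proposition \ref{joint} do not use the positivity of $\sigma$, so they apply here. The embedding $P(\eth):W_n\to V_0\otimes V_0$ commutes with $\gamma_2$. So the parity of $\psi$ is the multiplier of $\vp$ along the imaginary period.
\end{proof}

\section{Concluding remarks}

Several questions remain. Theorem \ref{main} says nothing about the exceptional energies \eqref{exc}. We expect that there one only has to discard the solutions of \eqref{ode} that come from finite-dimensional representations of $so(4)$.

For $n=0$ the eigenfunctions are labelled by Klein's oscillation theorem. For $n\neq0$ equation \eqref{ode} is in general not real on both axes, and the reality of the admissible parameters is a consequence of our theorem rather than of Sturm theory. Is there an oscillation theorem in this situation?

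Finally, the classical model of \cite{MS} exists for polynomials $S$ of degree up to six. Relation \eqref{third} relies on $\deg S\le4$, and it would be interesting to find the separated equation in the remaining cases.

\end{document}
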